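\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{tbl}{Table}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\bS}{\mathbb S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\OSpec}{OSpec}
\DeclareMathOperator{\HMF}{HMF}

\begin{document}

\title{Orlov spectra of Dynkin quivers and simple singularities}
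\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Orlov spectrum of the derived category of every Dynkin
quiver: it consists of all integers from zero to the diameter of the
Dynkin diagram. We also determine the Orlov spectrum of the category of
matrix factorizations of every simple singularity, in any number of
variables. The case of type $A$ in both results is due to Ballard, Favero
and Katzarkov.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An object of a triangulated category is a strong generator if every object
can be built from it by sums, shifts, direct summands and a bounded number
of cones (Bondal--Van den Bergh \cite{BV}). The number of cones needed is
its generation time, and the least generation time is the dimension of the
category in the sense of Rouquier \cite{Ro}. Orlov \cite{O} proposed to
study the set of all generation times, now called the Orlov spectrum. For
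derived categories of smooth projective varieties, he asked whether this
set is bounded and whether it is an interval. To compute it one has to
control all generators at once, and complete answers are rare.

Ballard, Favero and Katzarkov \cite{BFK} gave two such answers in type
$A_n$. They showed that the derived category of a quiver of type $A_n$ has
spectrum $\{0,1,\dots,n-1\}$. They also computed the spectrum of the
$A_n$-singularity, which has gaps for large $n$, and proved that the
spectrum of any isolated hypersurface singularity is finite. To our
knowledge, both computations have remained open in types $D$ and $E$. The
purpose of this paper is to carry them out. Our main result is that, for a
Dynkin quiver $Q$ with underlying diagram $\Delta$,
\[
 \OSpec\bigl(D^b(\rep Q)\bigr)=\{0,1,\dots,\diam\Delta\}.
\]

Let us indicate where the difficulty lies. Morphisms between indecomposable
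objects of $D^b(\rep Q)$ have degrees between $0$ and $h-2$, where $h$ is
the Coxeter number. By the ghost lemma \cite{C},\cite{Be}, every generation
time is therefore at most $h-2$. This bound is sharp in type $A_n$, but in
no other type. It gives $2n-4$ for $D_n$ and $28$ for $E_8$, whereas the
true values are $n-2$ and $6$. Moreover, the summands of a generator need
not contain a full exceptional collection, and need not even span the
Grothendieck group, because the cones may decompose. Our proof does not
classify the generators and treats all types together.

The paper is organized as follows. Section \ref{sec:gen} fixes the notation
for generation times and collects the properties of Dynkin quivers that we
use. In subsection \ref{ssec:state} we state the main theorem (Theorem
\ref{thm:main}), and in subsection \ref{ssec:proof} we prove it. The proof
rests on an analogue of Carath\'eodory's theorem: if $Q$ has $n$ vertices
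and an indecomposable object is built from a set of indecomposable objects
by extensions and summands, then $n$ members of the set suffice
(Proposition \ref{prop:car}). We then show that $n$ layers of extensions
can be necessary only in type $A_n$ (Proposition \ref{prop:ext}). In
section \ref{sec:sing} we compute the spectra of the simple singularities
(Theorem \ref{thm:sing}), using the description of their graded matrix
factorizations by Kajiura, Saito and Takahashi \cite{KST}. The numerical
data are tabulated in section \ref{sec:tbl}.

\section{Generation time in triangulated categories}\label{sec:gen}

This section contains definitions and standard facts. We work over an
algebraically closed field $k$, and we do not distinguish between
isomorphic objects.

\subsection{Levels and ghosts}

Let $\cT$ be a $k$-linear Krull--Schmidt triangulated category with finite
dimensional morphism spaces. We write $\Ext^1(X,Y):=\Hom(X,Y[1])$. For
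classes of objects $\cA$ and $\cB$, let $\cA*\cB$ be the class of objects
$X$ admitting a triangle $A\to X\to B\to A[1]$ with $A\in\cA$ and
$B\in\cB$. This operation is associative. We denote by $\smd\cA$ the
closure of $\cA$ under direct summands, and by $\add\cA$ its closure under
finite direct sums and direct summands.

\begin{defn}[Level]
Let $\Sigma$ be a set of indecomposable objects. The \emph{level}
$\ell_\Sigma(X)$ of an object $X$ is the least $m$ such that
\[
 X\in\smd(\add\Sigma*\cdots*\add\Sigma)\qquad(m\text{ factors}),
\]
and is $\infty$ if there is no such $m$. We denote by $\cE(\Sigma)$ the
class of objects of finite level.
\end{defn}

Thus $\cE(\Sigma)$ is the closure of $\Sigma$ under extensions and
summands. We do not assume that $\Sigma$ is closed under shifts. The level
of a direct sum is the maximum of the levels of its summands.

\begin{defn}[Orlov spectrum]
For an object $G$, let $\Sigma(G)$ be the set of indecomposable summands of
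all shifts of $G$. The \emph{generation time} of $G$ is
\[
 t(G):=\sup_{X\in\cT}\ell_{\Sigma(G)}(X)-1 .
\]
The \emph{Orlov spectrum} $\OSpec(\cT)$ is the set of finite values of
$t(G)$.
\end{defn}

In all categories considered below, each object receives nonzero morphisms
from only finitely many indecomposable objects. We assume this from now on.
For a set $\Sigma$ and an object $U$, the evaluation map then gives a
triangle
\begin{equation}\label{eq:ev}
 B_\Sigma(U)\to U\to C_\Sigma(U)\to B_\Sigma(U)[1],\qquad
 B_\Sigma(U):=\bigoplus_{Z\in\Sigma}Z\otimes\Hom(Z,U).
\end{equation}

\begin{defn}[Ghosts and steps]
A morphism $g$ is a \emph{$\Sigma$-ghost} if $\Hom(Z,g)=0$ for all
$Z\in\Sigma$. A \emph{$\Sigma$-step} is a composite
$U\to C_\Sigma(U)\to U'$, where $U$ is indecomposable and the second map is
the projection onto an indecomposable summand. If $\Sigma=\{Z\}$, we call
it a $Z$-step.
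\end{defn}

The $\Sigma$-ghosts form an ideal, which contains the $\Sigma$-steps.

\begin{lem}\label{lem:steps}
Let $\Sigma_1,\dots,\Sigma_r$ be sets of indecomposable objects, and let
$X$ be an indecomposable object not in
$\smd(\add\Sigma_1*\cdots*\add\Sigma_r)$. Then there is a chain
$X=U_0\to U_1\to\cdots\to U_r$ with nonzero composite, whose $i$th map is a
$\Sigma_i$-step.
\end{lem}

\begin{proof}
Put $Y_0:=X$ and $Y_i:=C_{\Sigma_i}(Y_{i-1})$. By the octahedral axiom, the
fibre of $X\to Y_r$ lies in $\add\Sigma_1*\cdots*\add\Sigma_r$. Since $X$
is not a summand of this fibre, $X\to Y_r$ is nonzero. The triangle
\eqref{eq:ev} commutes with direct sums. Hence, if we decompose the $Y_i$
successively into indecomposable objects, every component of $X\to Y_r$ is
a composite of steps.
\end{proof}

\begin{lem}[Ghost lemma, cf.\ \cite{C},\cite{Be}]\label{lem:ghost}
For $m\ge1$, one has $\ell_\Sigma(X)\le m$ if and only if every composite
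of $m$ $\Sigma$-ghosts starting at $X$ is zero.
\end{lem}

\begin{proof}
Given a triangle $B\to E\to E'\to B[1]$ with $B\in\add\Sigma$, every ghost
starting at $E$ factors through $E'$. This proves the necessity by
induction on $m$. The sufficiency follows from Lemma \ref{lem:steps}.
\end{proof}

In particular, $t(G)$ is the largest number of $\Sigma(G)$-ghosts between
indecomposable objects that can have a nonzero composite.

\subsection{The derived category of a Dynkin quiver}

Let $Q$ be a quiver whose underlying graph $\Delta$ is a Dynkin diagram of
type $A$, $D$ or $E$, with $n$ vertices and Coxeter number $h$. Let
$\cD:=D^b(\rep Q)$ be the bounded derived category of its finite
dimensional representations.

We recall the following from \cite[Chapter I]{H}. Every object of $\cD$ is
a sum of shifts of representations. The indecomposable objects form the
mesh category of the translation quiver $\Z\Delta$. The translation $\tau$
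gives the Serre functor $\bS=\tau[1]$, and $\tau^{-h}=[2]$ on objects. We
call the $\tau$-orbits the \emph{rows}; they are indexed by the vertices of
$\Delta$. The symmetrization of the Euler form $\chi$ makes $K_0(\cD)$ the
root lattice of $\Delta$. Up to equivalence, $\cD$ does not depend on the
orientation. The orientation and the equivalence can be chosen so that any
given indecomposable object is a projective representation, or so that it
is an injective one.

\begin{defn}[Degree]
Fix an integer valued function $p$ on the indecomposable objects which
increases by one along each arrow of $\Z\Delta$. The \emph{degree} of a
morphism $X\to Y$ between indecomposable objects is $p(Y)-p(X)$.
\end{defn}

One has $p(\tau X)=p(X)-2$ and $p(X[1])=p(X)+h$. Up to a constant, $p/h$ is
the phase of \cite{KST}.

\begin{lem}\label{lem:D}
Let $X$ and $Y$ be indecomposable objects of $\cD$.
\begin{itemize}
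\item[(i)] If $\Hom(X,Y)\ne0$, then either $X\simeq Y$ and $\Hom(X,Y)=k$,
or $0<p(Y)-p(X)\le h-2$. In particular, $\Hom(X,Y[i])\ne0$ for at most one
$i$.
\item[(ii)] If $\Ext^1(Y,X)\ne0$, then $2\le p(Y)-p(X)\le h$.
\item[(iii)] If $\Hom(X,Y)=0$, then $\dim\Ext^1(Y,X)\le1$.
\item[(iv)] The subcategory
${}^\perp X:=\{V\mid\Hom(V,X[i])=0\text{ for all }i\}$ is the derived
category of a disjoint union of Dynkin quivers with $n-1$ vertices in
total. Its inclusion has an exact left adjoint, and
$K_0(\cD)=K_0({}^\perp X)\oplus\Z[X]$.
\end{itemize}
\end{lem}

\begin{proof}
Statements (i) and (ii) follow from the description by the mesh category
and from the dualities $\Hom(X,Y)^*=\Hom(Y,\bS X)$ and
$\Ext^1(Y,X)^*=\Hom(X,\tau Y)$.

(iii) Suppose that $e:=\dim\Ext^1(Y,X)>0$. If $Y\simeq X[1]$, then $e=1$.
Otherwise (i) and (ii) give $\chi(X,Y)=0$ and $\chi(Y,X)=-e$. The class
$v=[X]+[Y]$ is nonzero since $\chi([X],v)=1$. Hence $0<\chi(v,v)=2-e$.

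(iv) We may assume that $X$ is the injective representation at a vertex
$v$. Then ${}^\perp X$ consists of the complexes whose cohomology vanishes
at $v$, so it is the derived category of $Q$ with $v$ deleted. The other
assertions hold for the orthogonal of any exceptional object of $\cD$.
\end{proof}

\section{The Orlov spectrum of a Dynkin quiver}\label{sec:main}

\subsection{Statement of the main theorem}\label{ssec:state}

The \emph{diameter} $\diam\Delta$ is the number of edges of a longest path
in $\Delta$. It equals $n-1$ in type $A_n$, and $n-2$ in types $D_n$ and
$E_n$.

\begin{thm}\label{thm:main}
Let $Q$ be a Dynkin quiver with underlying diagram $\Delta$. Then
\[
 \OSpec\bigl(D^b(\rep Q)\bigr)=\{0,1,\dots,\diam\Delta\}.
\]
\end{thm}

For a weighted homogeneous polynomial $f\in\C[x,y,z]$ of type $\Delta$, the
homotopy category $\HMF^{gr}(f)$ of graded matrix factorizations is
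equivalent to $D^b(\rep Q)$ by \cite[Theorem 3.1]{KST}. So the theorem also
gives the spectrum of $\HMF^{gr}(f)$.

\subsection{The proof of Theorem \ref{thm:main}}\label{ssec:proof}

The proof has three steps.
\begin{itemize}
\item[Step 1.] We prove the analogue of Carath\'eodory's theorem. It bounds
every finite level by $n$.
\item[Step 2.] We show that the level $n$ occurs only in type $A_n$.
\item[Step 3.] We construct generators with all the remaining generation
times.
\end{itemize}

\medskip
\noindent\textbf{Step 1.\ \ A theorem of Carath\'eodory type.}

\begin{lem}\label{lem:surj}
Let $U\to U'$ be a $\Sigma$-step, and let $Z$ be an indecomposable object.
Suppose that $p(Z)\le p(Z')$ for all $Z'\in\Sigma$ with $\Hom(Z',U)\ne0$.
Then $\Hom(Z,U)\to\Hom(Z,U')$ is surjective. If moreover $Z\in\Sigma$, then
$\Hom(Z,U')=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:D} (ii) one has $\Ext^1(Z,B_\Sigma(U))=0$. Apply
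$\Hom(Z,-)$ to \eqref{eq:ev}.
\end{proof}

The equivalence of (a) and (b) below is an instance of a general fact on
torsion pairs; see \cite[section 2]{IY}.

\begin{lem}\label{lem:closure}
Let $\Sigma=\{Z_1,\dots,Z_m\}$ with $p(Z_1)\le\cdots\le p(Z_m)$. For an
indecomposable object $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $X\in\cE(\Sigma)$;
\item[(b)] $\Hom(X,V)=0$ for every object $V$ with $\Hom(\Sigma,V)=0$;
\item[(c)] $X\in\smd(\add Z_1*\cdots*\add Z_m)$.
\end{itemize}
\end{lem}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b). If (c) fails, Lemma
\ref{lem:steps} gives a chain $X\to U_1\to\cdots\to U_m$ with nonzero
composite whose $i$th map is a $Z_i$-step. By Lemma \ref{lem:surj} and
induction on $i$, one has $\Hom(Z_j,U_i)=0$ for $j\le i$. So $V=U_m$
violates (b).
\end{proof}

The next proof follows the pattern of Radon's proof of Helly's theorem
\cite{Ra}. A general representation takes the place of the common point of
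two convex hulls.

\begin{prop}\label{prop:car}
Let $\Sigma$ be any set of indecomposable objects of $\cD$, and let
$X\in\cE(\Sigma)$ be indecomposable. Then $X\in\cE(\Sigma_0)$ for a subset
$\Sigma_0\subset\Sigma$ with at most $n$ elements. In particular,
$\ell_\Sigma(X)\le n$.
\end{prop}

\begin{proof}
Choose a minimal finite subset $\Sigma_0=\{Z_1,\dots,Z_m\}$ with
$X\in\cE(\Sigma_0)$, and suppose that $m>n$. By minimality and Lemma
\ref{lem:closure}, there are indecomposable objects $Y_1,\dots,Y_m$ with
\[
 \Hom(X,Y_i)\ne0,\qquad \Hom(Z_j,Y_i)=0\quad(j\ne i).
\]
We may assume that $X$ is the projective representation at a vertex $v$.
Then each $Y_i$ is a representation, and it is nonzero at $v$. As $m>n$,
the dimension vectors of the $Y_i$ are linearly dependent. Hence there are
disjoint nonempty sets $I,I'\subset\{1,\dots,m\}$ and positive integers
$a_i$ such that
\[
 M:=\bigoplus_{i\in I}Y_i^{a_i}\qquad\text{and}\qquad
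 M':=\bigoplus_{i\in I'}Y_i^{a_i}
\]
have the same dimension vector $\mathbf d$.

Consider the affine space of representations $V$ of dimension vector
$\mathbf d$. Since $Z_j$ is a shift of a representation, the space
$\Hom(Z_j,V)$ is either always zero, or the kernel or the cokernel of a
matrix depending polynomially on $V$. So $\Hom(Z_j,V)=0$ is an open
condition. It holds for $M$ if $j\notin I$, and for $M'$ if $j\notin I'$.
These $m$ nonempty open sets have a common point $V$. It satisfies
$\Hom(\Sigma_0,V)=0$ and $\dim\Hom(X,V)=\mathbf d_v>0$, contrary to Lemma
\ref{lem:closure}. Thus $m\le n$, and Lemma \ref{lem:closure} (c) gives the
bound on the level.
\end{proof}

\begin{rem}
The bound on $|\Sigma_0|$ is sharp in every type: take for $\Sigma$ the
simple representations and for $X$ a sincere one. It is only the bound on
the level that improves outside type $A$.
\end{rem}

\medskip
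\noindent\textbf{Step 2.\ \ Objects of level $n$.}

Call a sequence of indecomposable objects \emph{increasing} if $p$ is
strictly increasing along it.

\begin{lem}\label{lem:sort}
Let $W_1,\dots,W_r$ be a sequence of members of $\Sigma$ which has no
increasing subsequence with more than $m$ terms. Then
$\ell_\Sigma(X)\le m$ for all $X\in\smd(\add W_1*\cdots*\add W_r)$.
\end{lem}

\begin{proof}
Let $d(i)\in\{1,\dots,m\}$ be the largest number of terms of an increasing
subsequence ending with $W_i$. Suppose that $i<j$ and $d(i)\ge d(j)$. Then
$p(W_i)\ge p(W_j)$, so $\Ext^1(W_j,W_i)=0$. Hence $\add W_i*\add W_j$
consists of direct sums, and is contained in $\add W_j*\add W_i$.

By interchanging adjacent factors we can therefore sort the product by the
value of $d$, keeping the order of factors with equal value; this only
enlarges the product. By the same vanishing, the product of all factors
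with a given value of $d$ is contained in $\add\Sigma$.
\end{proof}

For the induction below we allow $\Delta$ to be a disjoint union of Dynkin
diagrams, with $n$ vertices in total.

\begin{prop}\label{prop:ext}
Suppose that $n\le\ell_\Sigma(X)<\infty$ for some object $X$ of $\cD$ and
some set $\Sigma$ of indecomposable objects. Then $\Delta$ is connected of
type $A_n$.
\end{prop}

\begin{proof}
We use induction on $n$. We may assume that $X$ is indecomposable. Applying
Proposition \ref{prop:car} to the component containing $X$, we see that
$\Delta$ is connected. This settles the case $n\le3$, so let $n\ge4$.

Shrinking $\Sigma$ does not decrease the level. By Proposition
\ref{prop:car} and Lemmas \ref{lem:closure} and \ref{lem:sort}, we may
therefore assume that
\begin{equation}\label{eq:sigma}
 \Sigma=\{Z_1,\dots,Z_n\},\qquad p(Z_1)<\cdots<p(Z_n),\qquad
 \ell_\Sigma(X)=n .
\end{equation}
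We shall use repeatedly that an object which receives a nonzero morphism
from $X$ also receives one from some $Z_i$. Our aim is to construct an
exceptional collection $X_1\to\cdots\to X_n$ with nonzero composite.

\smallskip
(1) \emph{We may assume that $\Hom(Z_1,Z_2)=0$.}

By Lemma \ref{lem:steps} there is a chain of $\Sigma$-steps
$X=Y_1\to Y_2\to\cdots\to Y_n$ with nonzero composite. By Lemma
\ref{lem:surj}, if $Z_1,\dots,Z_{i-1}$ have no morphisms to $Y_j$, then
$Z_1,\dots,Z_i$ have none to $Y_{j+1}$. Thus $\Hom(Z_1,Y_j)=0$ for $j\ge2$.
Also $\Hom(Z_2,Y_2)\ne0$, since otherwise $\Hom(\Sigma,Y_n)=0$. So
$p(Z_2)\le p(Y_j)$, and hence $\Ext^1(Z_2,Y_j)=0$, for $j\ge2$.

A basis of $\Hom(Z_1,Z_2)$ defines a triangle
\[
 Z_2^b[-1]\to Z^*\to Z_1\to Z_2^b .
\]
Its long exact sequences give
\begin{equation}\label{eq:star}
 \Hom(Z^*,Z_2)=0,\qquad\Hom(Z^*,Y_j)=0\quad(j\ge2).
\end{equation}
An indecomposable summand $Z$ of $Z^*$ either maps nontrivially to $Z_1$ or
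is isomorphic to $Z_2[-1]$, so $p(Z)<p(Z_2)$. Let $\Sigma^*$ consist of
these summands and of $Z_2,\dots,Z_n$. Then $X\in\cE(\Sigma^*)$. By
\eqref{eq:star} the maps $Y_j\to Y_{j+1}$ are $\Sigma^*$-ghosts, so
$\ell_{\Sigma^*}(X)\ge n$. As before, we find a subset
$\{W_1,\dots,W_n\}$ of $\Sigma^*$ with the properties \eqref{eq:sigma}.

We claim that this subset contains $Z_2,\dots,Z_n$. By Lemma
\ref{lem:closure} there are triangles $B_i\to E_i\to E_{i+1}\to B_i[1]$
with $B_i\in\add W_i$, such that $X$ is a summand of $E_1$ and $E_{n+1}=0$.
Suppose that the composite $E_1\to X\to Y_j$ factors through $E_i$, where
$j\ge2$. If $W_i$ is a summand of $Z^*$, then it factors through $E_{i+1}$
by \eqref{eq:star}. In any case, if $j<n$, then $E_1\to Y_{j+1}$ factors
through $E_{i+1}$. Start with $(i,j)=(1,2)$. If at most $n-2$ of the $W_i$
belonged to $\{Z_2,\dots,Z_n\}$, we would find that $X\to Y_n$ is zero.
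This proves the claim. Hence $W_1$ is a summand of $Z^*$, and we replace
$Z_1$ by $W_1$.

By Lemma \ref{lem:D} (iii) we now have
\begin{equation}\label{eq:one}
 \dim\Ext^1(Z_2,Z_1)\le1 .
\end{equation}

\smallskip
(2) \emph{Construction of $X_2,\dots,X_n$.}

Put $\Sigma':=\{Z_3,\dots,Z_n\}$ and consider the sequence of sets
\begin{equation}\label{eq:word}
 \{Z_2\},\ \{Z_1\},\ \{Z_3\},\ \{Z_4\},\ \dots,\ \{Z_n\},\ \{Z_2\},\
 \underbrace{\Sigma',\ \dots,\ \Sigma'}_{n-3}.
\end{equation}
Replace each $\Sigma'$ by the decreasing block $Z_n,\dots,Z_3$. An
increasing subsequence with $n$ terms would have to be $Z_1,\dots,Z_n$. It
would use the second occurrence of $Z_2$, followed by $n-2$ terms from
$n-3$ decreasing blocks, which is impossible. By Lemmas \ref{lem:sort} and
\ref{lem:steps}, there is thus a chain of steps along \eqref{eq:word} with
nonzero composite. We write it as
\[
 X\xrightarrow{Z_2}U\xrightarrow{Z_1}T\xrightarrow{Z_3}\cdots
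 \xrightarrow{Z_n}X_2\xrightarrow{Z_2}X_3\xrightarrow{\Sigma'}\cdots
 \xrightarrow{\Sigma'}X_n ,
\]
where the labels give the kind of each step.

Lemma \ref{lem:surj} gives $\Hom(Z_2,U)=0$ and $\Hom(Z_1,T)=0$. The object
$T$ is a summand of the cone of a map $Z_1^a\to U$. Let
$\varepsilon:T\to Z_1[1]^a$ be the restriction of the connecting morphism.
Since $\Hom(Z_2,U)=0$, the map $\Hom(Z_2,\varepsilon)$ is injective. By
Lemma \ref{lem:D} (iii), all components of $\varepsilon$ are multiples of a
single morphism $\eta:T\to Z_1[1]$. Hence $\Hom(Z_2,\eta)$ is injective,
and $\dim\Hom(Z_2,T)\le1$ by \eqref{eq:one}.

Now apply Lemma \ref{lem:surj} to the steps from $T$ to $X_2$. We obtain
\begin{equation}\label{eq:X2}
 \Hom(Z_i,X_2)=0\quad(i\ne2),\qquad\dim\Hom(Z_2,X_2)=1 ;
\end{equation}
the last space is nonzero because $X\to X_2$ is nonzero. For the remaining
steps, the same lemma gives
\begin{equation}\label{eq:Xj}
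 \Hom(Z_1,X_j)=\Hom(Z_2,X_j)=0\qquad(j\ge3).
\end{equation}
In particular, all maps $X_j\to X_{j+1}$ with $j\ge2$ are $\Sigma$-ghosts.

Each $X_{j+1}$ is a summand of the cone $C$ of an evaluation map
$B\to X_j$, and there is an exact sequence
\[
 \Hom(X_j,X_2)\to\Hom(B,X_2)\to\Ext^1(C,X_2)\to\Ext^1(X_j,X_2).
\]
By \eqref{eq:X2}, the first map is surjective for $j=2$, where $B=Z_2$, and
$\Hom(B,X_2)=0$ for $j\ge3$. By induction on $j$,
\begin{equation}\label{eq:ext2}
 \Ext^1(X_j,X_2)=0\qquad(j\ge2).
\end{equation}

\smallskip
(3) \emph{Construction of $X_1$.}

By \eqref{eq:X2} and Serre duality, $\Hom(X_2,\bS Z_2)$ is spanned by one
nonzero morphism $\xi$. Form a triangle
\[
 F\to X_2\xrightarrow{\ \xi\ }\bS Z_2\to F[1].
\]
Since $\Hom(U,\bS Z_2)=\Hom(Z_2,U)^*=0$, the map $U\to X_2$ factors through
$F$. So $F$ has an indecomposable summand $X_1$ such that the composite
$X_1\to X_2\to\cdots\to X_n$ is nonzero. The map $X_1\to X_2$ is not an
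isomorphism, as its composite with $\xi$ vanishes. Hence
$0<p(X_j)-p(X_1)\le h-2$ for $j\ge2$. By Lemma \ref{lem:D} (i), this gives
$\Hom(X_j,X_1[i])=0$ for $i\ne1$.

Next consider the exact sequence
\[
 \Hom(X_j,X_2)\to\Hom(X_j,\bS Z_2)\to\Ext^1(X_j,F)\to\Ext^1(X_j,X_2).
\]
Its last term vanishes by \eqref{eq:ext2}. Its first map is surjective for
$j=2$, and its second term vanishes for $j\ge3$ by \eqref{eq:Xj}. So
$\Ext^1(X_j,X_1)=0$ as well, and
\[
 X_2,\dots,X_n\in\cB:={}^\perp X_1 .
\]

\smallskip
(4) \emph{The chain in $\cB$ is a sectional path.}

Let $\lambda:\cD\to\cB$ be the left adjoint of the inclusion, and let
$\Sigma_\cB$ be the set of indecomposable summands of the $\lambda Z_i$.
Then $\lambda X\in\cE(\Sigma_\cB)$. By adjunction, the $n-2$ maps
$X_2\to\cdots\to X_n$ are $\Sigma_\cB$-ghosts, and their composite with the
induced map $\lambda X\to X_2$ is nonzero. By Lemma \ref{lem:ghost},
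$\ell_{\Sigma_\cB}(\lambda X)\ge n-1$. The induction hypothesis and Lemma
\ref{lem:D} (iv) show that $\cB$ is of type $A_{n-1}$, with Coxeter number
$n$.

Each $X_j$ with $j\ge2$ receives a nonzero morphism $z_j$ from a member of
$\Sigma$. So none of the ghosts $X_j\to X_{j+1}$ is an isomorphism. Their
degrees in $\cB$ add up to at most $n-2$. Therefore each of them has degree
one, and is a nonzero multiple of an arrow of $\Z A_{n-1}$.

Let $\tau_\cB$ be the translation of $\cB$, and suppose that
$X_{j-1}=\tau_\cB X_{j+1}$ for some $3\le j\le n-1$. Then there is an
Auslander--Reiten triangle
\[
 X_{j-1}\to X_j\oplus X'\to X_{j+1}\to X_{j-1}[1]
\]
in $\cB$, whose components at $X_j$ are multiples of our two ghosts. The
morphism $(z_j,0)$ becomes zero in $X_{j+1}$, so it lifts to $X_{j-1}$.
Thus $z_j$ factors through the ghost $X_{j-1}\to X_j$, and $z_j=0$. This is
a contradiction.

Consequently the rows of $X_2,\dots,X_n$ form a walk without backtracking
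in the diagram $A_{n-1}$. For $2\le i<j$, the rows of $X_i$ and
$\tau_\cB X_j$ are at distance $j-i$, while a morphism between these
objects has degree $j-i-2$. Hence
$\Ext^1(X_j,X_i)=\Hom(X_i,\tau_\cB X_j)^*=0$.

\smallskip
(5) \emph{Conclusion.}

For all $1\le i<j\le n$ we now have $\Hom(X_i,X_j)\ne0$,
$X_i\not\simeq X_j$ and $\Ext^1(X_j,X_i)=0$. By Lemma \ref{lem:D} (i), it
follows that $X_j\in{}^\perp X_i$ and $\chi(X_i,X_j)\ge1$. Repeated use of
Lemma \ref{lem:D} (iv) shows that the classes $[X_i]$ form a basis of
$K_0(\cD)$. Positivity of $\chi$ on $[X_i]-[X_j]$ forces
$\chi(X_i,X_j)=1$. So in this basis the symmetrized Euler form has diagonal
entries $2$ and all other entries $1$. This is the Gram matrix of the basis
$e_0-e_1,\dots,e_0-e_n$ of the root lattice $A_n$. Hence $\Delta=A_n$.
\end{proof}

\begin{cor}\label{cor:upper}
Let $\Delta$ be connected. For every set $\Sigma$ of indecomposable objects
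and every $X\in\cE(\Sigma)$, one has $\ell_\Sigma(X)\le\diam\Delta+1$.
\end{cor}

\begin{proof}
This is Proposition \ref{prop:car} in type $A$, and Proposition
\ref{prop:ext} in types $D$ and $E$.
\end{proof}

\medskip
\noindent\textbf{Step 3.\ \ Construction of generators.}

Put $\delta:=\diam\Delta$. By Corollary \ref{cor:upper}, every finite
generation time is at most $\delta$. It remains to realize each integer
$m$ with $0\le m\le\delta$.

Let $v_0,v_1,\dots,v_\delta$ be a longest path in $\Delta$, and orient all
edges away from $v_0$. For a vertex $v$, let $c(v)$ be the minimum of $m$
and the distance from $v_0$ to $v$. Let $G$ be the sum of all
indecomposable representations supported in a single fibre of $c$.

The function $c$ does not decrease along arrows. So the restrictions of a
representation to the sets $\{c\ge i\}$, $0\le i\le m$, are
subrepresentations, and the $m+1$ successive quotients lie in $\add G$.
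Hence $t(G)\le m$.

Let $I_v$ be the injective representation at $v$. The path from $v_0$ to
$v_m$ gives morphisms
\[
 I_{v_m}\to I_{v_{m-1}}\to\cdots\to I_{v_0}
\]
with nonzero composite. For a representation $M$, the space
$\Hom(M[i],I_v)$ is $M_v^*$ if $i=0$ and zero otherwise. No indecomposable
summand of $G$ is nonzero at two of the vertices $v_0,\dots,v_m$. So these
$m$ morphisms are $\Sigma(G)$-ghosts, and $t(G)\ge m$. This completes the
proof of Theorem \ref{thm:main}.\qed

\section{The Orlov spectrum of a simple singularity}\label{sec:sing}

In this section $k=\C$. Let $f\in\C[[x_1,\dots,x_d]]$ be a simple
singularity of type $\Delta$. We denote by $\HMF(f)$ the homotopy category
of ungraded matrix factorizations of $f$, which is equivalent to the
singularity category of $\C[[x_1,\dots,x_d]]/(f)$.

\begin{thm}\label{thm:sing}
One has
\[
 \OSpec(\HMF(f))=\bigl\{\lfloor u/s\rfloor\bigm| s=1,2,3,\dots\bigr\},
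\]
where $u=\lfloor(n-1)/2\rfloor$ for $A_n$, $u=n-2$ for $D_n$, $u=1$ for
$E_6$, and $u=2$ for $E_7$ and $E_8$.
\end{thm}

We first translate the problem to $\cD$. By Kn\"orrer \cite{K} (see also
\cite[Chapter 12]{Y}), there are exact functors in both directions between
$\HMF(f)$ and $\HMF(f+z^2)$, and both composites send an object $M$ to
$M\oplus M[1]$. Such functors preserve generation times. So the spectrum
depends only on $\Delta$. For type $A_n$ the theorem is then the result of
\cite{BFK} for $f=x^{n+1}$. For the other types we take $d=3$.

By \cite[section 3]{KST}, forgetting the grading gives an exact functor
$\Phi:\cD\simeq\HMF^{gr}(f)\to\HMF(f)$ which is surjective on isomorphism
classes and satisfies
\[
 \Hom(\Phi X,\Phi Y)=\bigoplus_{i\in\Z}\Hom(X,\tau^iY).
\]
For $0\ne G\in\cD$, put $\tilde G:=\bigoplus_{i=0}^{h-1}\tau^iG$ and
$\Sigma:=\Sigma(\tilde G)$. A morphism in $\HMF(f)$ is a
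$\Sigma(\Phi G)$-ghost if and only if all its homogeneous components are
$\Sigma$-ghosts. Hence $t(\Phi G)=t(\tilde G)$ by Lemma \ref{lem:ghost}.

The set $\Sigma$ is the union of the rows indexed by a set $K$ of vertices.
The sets $K$ that occur are the nonempty ones stable under the permutation
of the rows by $[1]$. This permutation is the diagram involution for $E_6$
and for $D_n$ with $n$ odd, and it is the identity in the other types $D$
and $E$. We write $t_K:=t(\tilde G)$. Let $J$ be the subdiagram
complementary to $K$, and let $h_J$ be the largest Coxeter number of a
component of $J$. Clearly $t_K=0$ if and only if $J$ is empty.

Let $\overline\cD$ be the quotient of $\cD$ by the morphisms factoring
through $\add\Sigma$. Its indecomposable objects form the mesh category of
$\Z J$.

\begin{lem}\label{lem:dual}
For indecomposable $X$ and $Y$, the Serre pairing identifies the space of
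$\Sigma$-ghosts $X\to Y$ with the dual of $\Hom_{\overline\cD}(Y,\bS X)$.
In particular, if $J$ is not empty, then
\begin{equation}\label{eq:bound}
 1\le t_K\le\frac{h-2}{h-h_J}.
\end{equation}
\end{lem}

\begin{proof}
A morphism $g:X\to Y$ is a ghost if and only if $gz$ pairs to zero with
$w$, for all $Z\in\Sigma$, $z:Z\to X$ and $w:Y\to\bS Z$. This means that
$g$ pairs to zero with all the morphisms $\bS(z)w$. Since
$\bS\Sigma=\Sigma$, these span the morphisms $Y\to\bS X$ that factor
through $\add\Sigma$. This proves the first assertion.

Nonzero morphisms between indecomposable objects of $\overline\cD$ have
degree at most $h_J-2$. So a nonzero ghost has degree at least $h-h_J$.
Now \eqref{eq:bound} follows from Lemmas \ref{lem:ghost} and
\ref{lem:D} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
\emph{Type $E$.} If $J$ is the trivalent vertex, then $t_K=1$ by
\eqref{eq:bound}. For $E_6$, a proper symmetric subdiagram has $h_J\le6$,
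so always $t_K\le1$. For $E_7$ and $E_8$ one has $h_J\le12$ and $h_J\le18$
respectively, so always $t_K\le2$.

To attain $2$ for $E_n$ with $n=7,8$, let $K$ be the end of the long arm,
so that $J=E_{n-1}$. Let $Y$ lie in the row of the end of the short arm.
The Serre functors of types $E_n$ and $E_{n-1}$ both preserve this row. So
Lemma \ref{lem:dual} gives a nonzero ghost $g:X\to Y$ inside this row, of
degree $h-h_J$. This degree is $6$ for $E_7$ and $12$ for $E_8$. By Table
\ref{tbl:2}, it is not a sum of two degrees of morphisms between this row
and the row $K$. So $g$ is nonzero in $\overline\cD$. By Lemma
\ref{lem:dual} again, there is a ghost $g':\bS^{-1}Y\to X$ with $gg'\ne0$.
Thus $t_K=2$.

\emph{Type $D_n$.} Number the vertices of the long arm by $1,\dots,n-2$,
ending at the trivalent vertex. Call the other two vertices, their rows and
the objects in these rows \emph{spinorial}. Here $h=2n-2$.

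Suppose first that $K$ contains no spinorial vertex, and put $s:=\max K$.
Then $J$ consists of a diagram $D_{n-s}$, with Coxeter number $2n-2s-2$,
and of components with Coxeter number at most $s$. (We read $D_3$ as $A_3$
and $D_2$ as $A_1\times A_1$.) Since $h-s\ge n$, the bound
\eqref{eq:bound} gives $t_K\le\lfloor(n-2)/s\rfloor$.

We show that equality holds. Lemma \ref{lem:dual} gives, for each spinorial
$Y$, a nonzero ghost $X\to Y$ of degree $2s$ with $X$ spinorial. By Table
\ref{tbl:2}, every morphism of degree $2s$ between spinorial objects is
therefore a ghost.

Now take a nonzero morphism $X\to\bS X$ with $X$ spinorial, and write it as
a linear combination of paths in $\Z\Delta$. If the lowest row $r$ visited
by a path satisfies $r<n-2$, then the path contains a segment passing
through the rows $r+1,r,r+1$. The mesh relation replaces this segment by
segments through higher rows. After finitely many replacements we find a
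nonzero path of length $2n-4$ in which every second object is spinorial.
Cutting off pieces of length $2s$ yields $\lfloor(n-2)/s\rfloor$ ghosts
with nonzero composite. So $t_K=\lfloor(n-2)/s\rfloor$, and the sets
$K=\{s\}$ realize all the nonzero values in the theorem.

Suppose finally that $K$ contains a spinorial vertex and that $J$ is not
empty. Then all components of $J$ are of type $A$, and $h_J\le n$. If
$h_J<n$, then $t_K=1$. If $h_J=n$, then $t_K\le2$, and $K$ is a single
spinorial vertex, so $n$ is even. In this case the value $2$ has already
occurred for $s=(n-2)/2$. Thus no further values appear.
\end{proof}

\begin{rem}
The graded spectrum is always an interval. The ungraded spectrum is an
interval in type $E$ and for $D_4$, and it has gaps for $D_n$ with
$n\ge5$. For example, the two spectra for $D_5$ are $\{0,1,2,3\}$ and
$\{0,1,3\}$.
\end{rem}

\section{Tables}\label{sec:tbl}

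\begin{tbl}\label{tbl:1}
The Orlov spectra given by Theorems \ref{thm:main} and \ref{thm:sing}. The
first line is due to \cite{BFK}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 \Delta & h & D^b(\rep Q) & \HMF(f)\\ \hline
 A_n & n+1 & \{0,\dots,n-1\}
   & \{\lfloor\frac{n-1}{2s}\rfloor\mid s\ge1\}\\
 D_n & 2n-2 & \{0,\dots,n-2\}
   & \{\lfloor\frac{n-2}{s}\rfloor\mid s\ge1\}\\
 E_6 & 12 & \{0,\dots,4\} & \{0,1\}\\
 E_7 & 18 & \{0,\dots,5\} & \{0,1,2\}\\
 E_8 & 30 & \{0,\dots,6\} & \{0,1,2\}
\end{array}
\]
\end{tbl}

\begin{tbl}\label{tbl:2}
The degrees of morphisms used in section \ref{sec:sing}, taken from
\cite[Table 3]{KST}. Fix an object in a row named in one column. Its
morphisms to the objects in the rows named in the other column form a
graded vector space. This space has dimension one in each listed degree and
vanishes in all other degrees. The same holds for morphisms in the opposite
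direction.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 \Delta & \text{rows} & \text{rows} & \text{degrees}\\ \hline
 D_n & \text{spinorial} & \text{spinorial} & 0,2,4,\dots,2n-4\\
 E_7 & \text{end of long arm} & \text{end of short arm} & 4,8,12\\
 E_8 & \text{end of long arm} & \text{end of short arm} & 5,9,13,15,19,23
\end{array}
\]
\end{tbl}

\end{document}
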